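\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Spec}{\operatorname{Spec}}
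\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\numberwithin{equation}{section}

\title[Minimizing valuations and Donaldson's conjecture]{Valuations minimizing normalized volumes and Donaldson's conjecture for Fano cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a valuation over a klt singularity becomes the minimizer of the normalized volume after adding a suitable boundary if and only if it is a Koll\'ar valuation. We determine all local volumes obtained in this way, and decide when the boundary can have rational coefficients. The main step is a proof of the modified Donaldson conjecture on cone angles, in its K-stability form, for log Fano cones with an arbitrary Reeb vector. As consequences: (a) the optimal angle of a K-unstable log Fano pair is attained by a torus invariant divisor; and (b) every special degeneration of a log Fano pair, of any rank, becomes a K-polystable degeneration after adding a boundary.
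\end{abstract}

\maketitle

\section{Introduction}

Every klt singularity $x\in(X,\Delta)$ carries a distinguished valuation, namely the minimizer of the normalized volume of \cite{Li18}. By the stable degeneration theorem, completed in \cite{XZ25}, this minimizer $v$ is a \emph{Koll\'ar valuation}: it is quasi-monomial, its associated graded ring is finitely generated, and the resulting degeneration $(X_v,\Delta_v)$ is klt.

Enlarging the boundary changes the minimizer, and so produces further Koll\'ar valuations over $x\in(X,\Delta)$ (cf.\ \cite{LiuX24}). This paper solves the inverse problem: which valuations arise in this way, and how much boundary is needed? The answer involves two invariants of the log Fano cone $(X_v,\Delta_v;\xi_v)$, its stability threshold $\delta(v)\in(0,1]$ and its barycenter $b(v)$. Both are defined in Section \ref{s-prelim}.

\begin{thm}[=Theorem \ref{t-inverse}]\label{t-main}
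Let $x\in(X,\Delta)$ be a klt singularity and let $v$ be a valuation centered at $x$. Then $v$ minimizes the normalized volume of a klt singularity $x\in(X,\Delta+D)$, for some effective $\bR$-Cartier $\bR$-divisor $D$, if and only if $v$ is a Koll\'ar valuation.

In this case, the ratios $\beta=A_{X,\Delta+D}(v)/A_{X,\Delta}(v)$ that occur are exactly the numbers in $(0,\delta(v)]$. Such a ratio is attained by a $\bQ$-divisor if and only if the vector $\beta\cdot b(v)$ is rational.
\end{thm}

In particular, the largest local volume of a pair $(X,\Delta+D)$ with minimizer $v$ is $\delta(v)^n\cdot\hvol_{X,\Delta}(v)$, where $n=\dim X$. Real coefficients cannot be avoided, even over a smooth point (Example \ref{e-monomial}).

\subsection{Cone angles and special degenerations}

Donaldson conjectured that the largest angle of a conical K\"ahler--Einstein metric on a Fano manifold is given by the greatest Ricci lower bound \cite{Don12}. The original formulation fails \cite{Sze13}. A modified form, which allows pluri-anticanonical divisors, was proved for log Fano pairs in \cite[Theorem 1.8]{LXZ22}. Theorem \ref{t-main} rests on the corresponding statement in Sasaki geometry, where the Reeb vector may be irregular.

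\begin{thm}[=Theorem \ref{t-cone}, Donaldson's conjecture for Fano cones]\label{t-intro-cone}
Let $(Z,B;\xi)$ be a log Fano cone with torus $\bT$, and let $\beta>0$. There is a $\bT$-invariant effective $\bR$-Cartier $\bR$-divisor $D$ such that $(Z,B+D;\xi)$ is a K-semistable log Fano cone and
\[
A_{Z,B+D}(\wt_\xi)=\beta\cdot A_{Z,B}(\wt_\xi)
\]
if and only if $\beta\le\delta(Z,B;\xi)$. If the inequality is strict, $(Z,B+D;\xi)$ can be chosen K-polystable.
\end{thm}

\begin{rem}
To our knowledge, two cases were available before. When $\dim\bT=1$, the cone has a log Fano quotient, and one can apply \cite[Theorem 1.8]{LXZ22} to it. This covers the divisorial valuations in Theorem \ref{t-main}. When $\dim\bT=\dim Z$, the problem is toric; see \cite{SW16} for toric Fano manifolds and \cite{dBL22} for toric cones.

In the intermediate ranks the boundary must be invariant, so it cannot be a general member of a very ample linear system. Approximating $\xi$ by rational vectors does not directly help, since a given pair is K-semistable for at most one ray of Reeb vectors.
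\end{rem}

\begin{rem}
Over $\mathbb C$, a K-polystable log Fano cone with rational coefficients carries a weak Ricci-flat K\"ahler cone metric \cite[Theorem 2.9]{Li21}. Thus Theorem \ref{t-intro-cone} yields such metrics when $\beta<\delta(Z,B;\xi)$ and $D$ is rational. We make no analytic claim for irrational coefficients. The support of $D$ is in general singular.
\end{rem}

The theorem also gives new information for regular Reeb vectors, since $\bT$ may be larger than the torus generated by $\xi$.

\begin{thm}[=Theorem \ref{t-equivariant}]
Let $(V,\Delta)$ be a log Fano pair, let $G\subseteq\mathrm{Aut}(V,\Delta)$ be a torus, and let $\beta\in(0,1)$ be a rational number with $\beta\le\delta(V,\Delta)$. Then $(V,\Delta+(1-\beta)H)$ is K-semistable for some $G$-invariant effective $H\sim_\bQ-(K_V+\Delta)$. It can be chosen K-polystable if $\beta<\delta(V,\Delta)$.
\end{thm}

For a K-unstable pair one may take $\beta=\delta(V,\Delta)$, which is rational by \cite[Theorem 1.2]{LXZ22}. Applying the theorem to central fibers gives a converse to higher rank finite generation. Call a non-trivial valuation on a log Fano pair \emph{special} if it is quasi-monomial, the associated graded ring of the anticanonical ring is finitely generated, and the degeneration is klt.

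\begin{thm}[=Theorem \ref{t-special}]
A non-trivial valuation $v$ on a log Fano pair $(V,\Delta)$ is special if and only if it computes $\delta(V,\Delta+cH)=1$ for some rational $c\in(0,1)$ and some effective $H\sim_\bQ-(K_V+\Delta)$. One can then arrange that the degeneration of $(V,\Delta+cH)$ induced by $v$ is K-polystable.
\end{thm}

\subsection{Outline of the proof}

Since eigenfunctions on $X_v$ lift to $X$, the main task is to prove Theorem \ref{t-intro-cone}. Put $\Lambda(w)=A_{Z,B}(w)-\beta S(w)$, where $S$ is the expected vanishing order. We know that $\Lambda\ge0$ on invariant valuations, and we want $D$ with $\Lambda(w)\ge w(D)$.

The weight $u$ of $D$ is forced by the vanishing of the Futaki character. For this weight, $\Lambda(w)-w(D)$ is unchanged when $w$ is twisted in the sense of \cite{Li22}. We may therefore move the center of $w$ into the GIT semistable locus of $u$. There the eigenfunctions of the relevant weights have no base points.

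It remains to bound $w(f)$ by a multiple of $\Lambda(w)$ for a general eigenfunction $f$. This is delicate at the optimal angle, where $\Lambda(w)/A_{Z,B}(w)$ is not bounded away from zero. If the bound failed, we could find eigenfunctions $f_0,\dots,f_d$ with no common semistable zero, and valuations $w_i$ with $w_i(f_i)=1$ and $\Lambda(w_i)$ small. We combine the $w_i$ into one valuation, using the summation inequality of \cite{XZ21} and compatible bases as in \cite{AZ22}. The new valuation is positive on every $f_i$, so its center is unstable. Twisting it back to the semistable locus lowers $\Lambda$ by a definite amount and makes it negative, which is absurd.

This argument is a quantitative and equivariant counterpart of the intersection property of optimal destabilizing centers found in \cite{Zhu21}. It also shows that $d(d+1)$ eigenfunctions of each weight suffice when the action has complexity $d\ge1$.

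\section{Preliminaries}\label{s-prelim}

The ground field $k$ is algebraically closed of characteristic zero. The boundaries $\Delta$ and $B$ have rational coefficients. Other boundaries may have real coefficients. A singularity $x\in(X,\Delta)$ is the germ of an affine pair at a closed point, and we shrink $X$ freely.

\subsection{Valuations}

We write $A_{X,\Delta}$ for the log discrepancy and $\Val_{X,x}$ for the set of real valuations centered at $x$. For a valuation $v$ set $\fa_m(v)=\{f\mid v(f)\ge m\}$. If $v\in\Val_{X,x}$ and $n=\dim X$, then
\[
\vol(v)=\lim_{m\to\infty}\frac{\dim_k\cO_{X,x}/\fa_m(v)}{m^n/n!},\qquad \hvol_{X,\Delta}(v)=A_{X,\Delta}(v)^n\cdot\vol(v),
\]
with $\hvol_{X,\Delta}(v)=+\infty$ if the log discrepancy is infinite. A \emph{minimizer} is a valuation at which $\hvol_{X,\Delta}$ is minimal. The minimum is the \emph{local volume}.

\begin{thm}[\cite{Blu18,Xu20,XZ21}; \cite{HLQ23} for real coefficients]\label{t-unique}
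A klt singularity has a minimizer. It is quasi-monomial and unique up to scaling.
\end{thm}

For a graded sequence of ideals $\fa_\bullet$, put $w(\fa_\bullet)=\inf_m w(\fa_m)/m$ and $\lct(\fa_\bullet)=\inf_w A_{X,\Delta}(w)/w(\fa_\bullet)$.

\begin{thm}\label{t-lct}
Let $\fa_\bullet$ and $\fb_\bullet$ be graded sequences of $\mathfrak m_x$-primary ideals on a klt singularity $x\in(X,\Delta)$.
\begin{enumerate}
\item \cite[Theorem 3.11]{XZ21} If $\fc_m=\sum_{i=0}^m\fa_i\cap\fb_{m-i}$, then $\lct(\fc_\bullet)\le\lct(\fa_\bullet)+\lct(\fb_\bullet)$.
\item \cite[Theorem 1.1]{Xu20} If $\lct(\fa_\bullet)$ is finite, it is computed by a quasi-monomial valuation.
\end{enumerate}
\end{thm}

\subsection{Log Fano cones and their stability thresholds}

Let $\bT$ be a torus with character lattice $M$ and dual lattice $N$.

\begin{defn}
A \emph{log Fano cone} $(Z,B;\xi)$ consists of a klt pair $(Z=\Spec R,B)$ with a faithful $\bT$-action, and a \emph{Reeb vector} $\xi\in N_\bR$. In terms of the weight decomposition $R=\bigoplus_{\alpha\in M}R_\alpha$, we require that $R_0=k$ and that $\langle\alpha,\xi\rangle>0$ whenever $\alpha\ne0$ and $R_\alpha\ne0$. We denote the vertex by $o$, and put $n=\dim Z$ and $d=n-\dim\bT$.
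\end{defn}

Let $\cV$ be the set of $\bT$-invariant quasi-monomial valuations that are nonnegative on $R$, including the trivial valuation. The \emph{twist} of $w\in\cV$ by $\eta\in N_\bR$ is the invariant quasi-monomial valuation
\[
w_\eta\Big(\sum_\alpha f_\alpha\Big)=\min_\alpha\big(w(f_\alpha)+\langle\alpha,\eta\rangle\big),\qquad f_\alpha\in R_\alpha .
\]
The twists of the trivial valuation are denoted by $\wt_\eta$.

Write $A=A_{Z,B}$. For $r$ sufficiently divisible, $\cO_Z(r(K_Z+B))$ has a homogeneous generator. Denote its weight by $r\chi$, so that $\chi\in M_\bQ$. Whenever $w$ and $w_\eta$ both lie in $\cV$,
\begin{equation}\label{e-twistA}
A(w_\eta)=A(w)+\langle\chi,\eta\rangle .
\end{equation}
Indeed, $Z$ is equivariantly birational to some $Y\times\bT$. There the generator is the product of a rational $r$-canonical form on $Y$, the character $t^{r\chi}$, and the $r$-th power of the invariant volume form on $\bT$. Twisting changes only the contribution of the character (cf.\ \cite{LX18,Li22}).

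We always scale $\xi$ so that $A(\wt_\xi)=\langle\chi,\xi\rangle=1$.

A basis of $R_\alpha$ is \emph{compatible} with $w$ if each subspace $\{w\ge\lambda\}$ is spanned by part of it. Such bases maximize $\sum_iw(f_i)$ among all bases $(f_i)$ of $R_\alpha$. We call the maximum $s_\alpha(w)$. Any two valuations have a common compatible basis \cite[Lemma 3.1]{AZ22}.

\begin{defn}[cf.\ \cite{XZ21,Hua22}]
With all sums taken over $\langle\alpha,\xi\rangle\le m$, set
\[
S(w)=\lim_{m\to\infty}\frac{\sum s_\alpha(w)}{\sum\langle\alpha,\xi\rangle\dim R_\alpha},\qquad
b=\lim_{m\to\infty}\frac{\sum(\dim R_\alpha)\,\alpha}{\sum\langle\alpha,\xi\rangle\dim R_\alpha}\in M_\bR .
\]
We call $b$ the \emph{barycenter}. The \emph{stability threshold} $\delta(Z,B;\xi)$ is the infimum of $A(w)/S(w)$ over all non-trivial $w\in\cV$.
\end{defn}

The limits exist by the Newton--Okounkov description of volumes; see \cite[\S3.2]{LX18} and \cite[\S3.1]{XZ21}. The same description gives a compactly supported probability measure $\mu_w$ on $[0,\infty)$, with mean $S(w)$, such that
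\begin{equation}\label{e-vol}
\vol(w_{s\xi})=\vol(\wt_\xi)\int(s+\lambda)^{-n}\,\mathrm d\mu_w(\lambda)\qquad(s>0).
\end{equation}
Here $\mu_w$ is the distribution of the concave transform of $w$ on the slice of the Okounkov cone where the $\xi$-weight equals one. The definitions give $\langle b,\xi\rangle=1$ and
\begin{equation}\label{e-twistS}
S(w_\eta)=S(w)+\langle b,\eta\rangle .
\end{equation}

If $w\in\cV$ is non-trivial, then $S(w)>0$. To see this, choose a homogeneous $f$ with $w(f)>0$, of $\xi$-weight $e$. The multiples of $f^{\lfloor m/2e\rfloor}$ account for a proportion of the functions of $\xi$-weight at most $m$ that is bounded away from zero. Izumi's inequality \cite[Theorem 1.2]{Li18}, applied to $w_{\varepsilon\xi}$ with $\varepsilon\to0$, gives $S(w)\le C\cdot A(w)$ for a constant $C$. Since $S(\wt_\xi)=1$, we obtain $0<\delta(Z,B;\xi)\le1$.

A log Fano cone is K-semistable if and only if $\wt_\xi$ is a minimizer at the vertex \cite{LX18}, and we use this as the definition. It is K-polystable if, in addition, every $\bT$-equivariant special test configuration with zero Futaki invariant is a product \cite{LWX21}. The next criterion is essentially contained in \cite{LX18,XZ21}. We include the argument because we need real coefficients.

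\begin{lem}\label{l-criterion}
Let $D$ be an invariant effective $\bR$-Cartier $\bR$-divisor on $Z$, and suppose that $\beta:=A_{Z,B+D}(\wt_\xi)>0$. Then $(Z,B+D;\xi)$ is a K-semistable log Fano cone if and only if
\begin{equation}\label{e-criterion}
A(w)-w(D)\ge\beta S(w)\qquad\text{for all }w\in\cV .
\end{equation}
If moreover equality holds only for valuations of the form $\wt_\eta$, then it is K-polystable.
\end{lem}

\begin{proof}
Write $A'=A_{Z,B+D}$. By \eqref{e-twistA} and \eqref{e-vol}, for $t>0$ the normalized volume of $w_{\xi/t}$ with respect to $B+D$ is
\[
\vol(\wt_\xi)\,\big(\beta+tA'(w)\big)^n\int(1+t\lambda)^{-n}\,\mathrm d\mu_w(\lambda).
\]
At $t=0$ this expression equals the normalized volume of $\wt_\xi$. Its derivative there is a positive multiple of $A'(w)-\beta S(w)$. Hence K-semistability implies \eqref{e-criterion}.

Conversely, assume \eqref{e-criterion}. Then $A'$ is positive on invariant divisorial valuations, so an equivariant log resolution shows that $(Z,B+D)$ is klt. By Theorem \ref{t-unique}, its minimizer $w$ belongs to $\cV$. Jensen's inequality gives
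\[
\vol(w)\ge\vol(w_{s\xi})\ge\vol(\wt_\xi)\,(s+S(w))^{-n}
\]
for all $s>0$. Letting $s\to0$, we find $A'(w)^n\vol(w)\ge\beta^n\vol(\wt_\xi)$. Thus $\wt_\xi$ is a minimizer.

Finally, up to a twist by a cocharacter, an equivariant special test configuration is the Rees degeneration of an invariant divisorial valuation $w$. Its Futaki invariant is a positive multiple of the derivative computed above (see \cite{LX18} and \cite[\S2]{LWX21}). If $w=\wt_\eta$, the test configuration is a product.
\end{proof}

\subsection{Koll\'ar valuations}

Let $v\in\Val_{X,x}$ be quasi-monomial, and suppose that $\gr_v\cO_{X,x}$ is finitely generated. Put $X_v=\Spec\gr_v\cO_{X,x}$. The grading by the value group gives a faithful torus action on $X_v$. The embedding of the value group in $\bR$ gives a Reeb vector $\xi_v$. For a prime divisor $\Gamma$ through $x$, let $\Gamma_v$ be the divisorial part of the subscheme cut out by the initial ideal of $\Gamma$. We extend this operation linearly.

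\begin{defn}
The valuation $v$ is a \emph{Koll\'ar valuation} over $x\in(X,\Delta)$ if, in addition, $(X_v,\Delta_v)$ is klt. We then write $\delta(v)$ and $b(v)$ for the stability threshold and barycenter of $(X_v,\Delta_v;\xi_v)$.
\end{defn}

For such a valuation, $A_{X,\Delta}(v)=A_{X_v,\Delta_v}(\wt_{\xi_v})$ by \cite[Lemma 2.58]{LX18}.

\begin{thm}[{Stable degeneration, \cite{LX18}, \cite[Theorem 1.2]{XZ25}; \cite{Zhu24} for real coefficients}]\label{t-SDC}
Let $x\in(X,\Delta')$ be a klt singularity. A valuation $v\in\Val_{X,x}$ is a minimizer if and only if it is a Koll\'ar valuation and $(X_v,\Delta'_v;\xi_v)$ is K-semistable.
\end{thm}

\begin{lem}\label{l-lift}
Let $v$ be quasi-monomial, with $X_v$ of finite type and normal. Let $D=\sum_jc_j\dv(f_j)$ be effective, where $0\ne f_j\in\cO_{X,x}$ and $c_j\in\bR$. Then $D_v=\sum_jc_j\dv(\ini_vf_j)$. If $(X_v,\Delta_v+D_v)$ is klt, then $(X,\Delta+D)$ is klt at $x$.
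\end{lem}

\begin{proof}
A sufficiently close divisorial approximation $v'$ of $v$ has the same graded ring as $v$. Moreover, finitely many prescribed functions and ideals keep their initial forms and initial ideals (see \cite[Lemma 2.10]{LX18} and its proof). Scale $v'$ to be integer valued, and let $\mathcal X\to\bA^1_t$ be its Rees degeneration.

On the finitely many prime divisors involved, $\Gamma\mapsto\Gamma_v$ is then specialization of cycles to the central fiber. The function $t^{-v'(f_j)}f_j$ is regular on $\mathcal X$ and restricts to $\ini_vf_j$. This gives the formula for $D_v$.

We may assume $K_X+\Delta\sim_\bQ0$. As the central fiber is prime and principal, the closure of $\Delta+D$ makes $\mathcal X$ a pair. The last assertion follows from inversion of adjunction along the central fiber.
\end{proof}

\section{Invariant valuations on log Fano cones}

In this section and the next, $(Z,B;\xi)$ is a fixed log Fano cone and $\delta=\delta(Z,B;\xi)$. We describe two operations on $\cV$.

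\subsection{Sums of valuations}

A pointwise sum of valuations is rarely a valuation. It is, however, dominated by one whose log discrepancy is almost as small as one could hope.

\begin{lem}\label{l-sum}
Let $w_0,\dots,w_p\in\cV$ and $\varepsilon>0$. There exists $w\in\cV$ such that $w(f)\ge\sum_iw_i(f)$ for every homogeneous $f\in R$, and
\[
A(w)\le\sum_iA(w_i)+\varepsilon,\qquad S(w)\ge\sum_iS(w_i).
\]
\end{lem}

\begin{proof}
By induction it suffices to treat $p=1$. Let $w_i'$ be the twist of $w_i$ by $\frac{\varepsilon}{2}\xi$. It is centered at $o$, satisfies $w_i'\ge w_i$ on $R$, and has
\[
\lct(\fa_\bullet(w_i'))\le A(w_i')=A(w_i)+\tfrac{\varepsilon}{2}.
\]
Set $\fc_m=\sum_{j=0}^m\fa_j(w_0')\cap\fa_{m-j}(w_1')$. By Theorem \ref{t-lct}, there is a quasi-monomial valuation $w'$ with
\[
w'(\fc_\bullet)=1,\qquad A(w')\le A(w_0)+A(w_1)+\varepsilon .
\]
For $0\ne f\in R$ and $q\ge1$ we have $f^q\in\fc_m$, where $m=\lfloor qw_0(f)\rfloor+\lfloor qw_1(f)\rfloor$. Hence $q\,w'(f)\ge m$. Letting $q\to\infty$ gives $w'(f)\ge w_0(f)+w_1(f)$.

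Now define $w(\sum f_\alpha)=\min_\alpha w'(f_\alpha)$. This is the restriction of the Gauss extension of $w'$ along the action map $\bT\times Z\to Z$, so $w\in\cV$. The Gauss extension has log discrepancy $A(w')$ on $(\bT\times Z,\bT\times B)$. The action map is smooth and pulls $B$ back to $\bT\times B$, so restriction does not increase log discrepancies. Therefore $A(w)\le A(w')$. Also $w=w'$ on homogeneous elements.

Finally, evaluate $w$ on a basis of $R_\alpha$ compatible with both $w_0$ and $w_1$. This gives $s_\alpha(w)\ge s_\alpha(w_0)+s_\alpha(w_1)$ for every $\alpha$, and the inequality for $S$ follows.
\end{proof}

\subsection{Twisting into the semistable locus}\label{ss-twist}

Fix $\beta\in(0,\delta]$ and put
\[
\Lambda(w)=A(w)-\beta S(w),\qquad u=\chi-\beta b .
\]
Then $\Lambda\ge0$ on $\cV$ and $\langle u,\xi\rangle=1-\beta$. By \eqref{e-twistA} and \eqref{e-twistS},
\begin{equation}\label{e-twistL}
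\Lambda(w_\eta)=\Lambda(w)+\langle u,\eta\rangle
\end{equation}
whenever $w,w_\eta\in\cV$.

Choose nonzero homogeneous generators $g_1,\dots,g_q$ of $R$, of weights $\gamma_1,\dots,\gamma_q$. If $\eta$ is nonnegative on all the $\gamma_i$, then $\wt_\eta\in\cV$, so $\langle u,\eta\rangle=\Lambda(\wt_\eta)\ge0$. Hence $u$ lies in the cone spanned by the $\gamma_i$.

Call $I\subseteq\{1,\dots,q\}$ \emph{admissible} if $u\in\sum_{i\in I}\bR_{\ge0}\gamma_i$. The intersection of these cones over all admissible $I$ is a rational polyhedral cone containing $u$. Thus we can write
\begin{equation}\label{e-decomp}
u=\sum_{j=1}^{\ell}u_j\alpha_j,\qquad u_j>0,
\end{equation}
where the $\alpha_j$ are nonzero lattice points of that intersection. The sum is empty if $u=0$, and we take the $u_j$ rational if $u$ is rational. After passing to multiples, we may assume that each $\alpha_j$ lies in $\sum_{i\in I}\mathbb Z_{\ge0}\gamma_i$ for every admissible $I$.

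Put $W_j=R_{\alpha_j}$ and $w(W_j)=\min_{f\in W_j}w(f)$. Let $Z^\circ\subseteq Z$ be the open set on which none of the $W_j$ has a base point. Let $\cV^\circ\subseteq\cV$ consist of the valuations centered on $Z^\circ$, that is, those with $w(W_j)=0$ for all $j$.

\begin{lem}\label{l-twist}
Every $w\in\cV$ has a twist in $\cV^\circ$. Consequently,
\begin{equation}\label{e-gain}
\Lambda(w)\ge\sum_ju_j\,w(W_j)\qquad\text{for all }w\in\cV .
\end{equation}
\end{lem}

\begin{proof}
Minimize $\sum_ic_iw(g_i)$ subject to $c_i\ge0$ and $\sum_ic_i\gamma_i=u$. This linear program is feasible and bounded below, so it has a solution $(c_i)$. By duality and complementary slackness, there is $\eta\in N_\bR$ with
\[
w(g_i)+\langle\gamma_i,\eta\rangle\ge0\quad\text{for all }i,
\]
and with equality on $I=\{i\mid c_i>0\}$. The inequalities say that $w_\eta\in\cV$. Since $I$ is admissible, each $W_j$ contains a monomial in the $g_i$ with $i\in I$. This monomial has value zero under $w_\eta$, so $w_\eta\in\cV^\circ$.

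By \eqref{e-twistL} and \eqref{e-decomp}, twisting by $\eta$ adds $\langle u,\eta\rangle$ to both sides of \eqref{e-gain}. On $\cV^\circ$ the inequality reads $\Lambda\ge0$.
\end{proof}

\section{Construction of the boundary}

The goal of this section is the following precise form of Theorem \ref{t-intro-cone}.

\begin{thm}\label{t-cone}
Let $\beta>0$. The following are equivalent.
\begin{enumerate}
\item $\beta\le\delta$.
\item There is an invariant effective $\bR$-Cartier $\bR$-divisor $D$ with $A_{Z,B+D}(\wt_\xi)=\beta$ such that $(Z,B+D;\xi)$ is a K-semistable log Fano cone.
\end{enumerate}
When they hold, $D$ can be taken to be a positive combination of divisors of homogeneous functions. It can be taken with rational coefficients if and only if $\beta b\in M_\bQ$. If $\beta<\delta$, one can in addition make $(Z,B+D;\xi)$ K-polystable.
\end{thm}

\subsection{Vanishing orders of general eigenfunctions}

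We keep the notation of Section \ref{ss-twist}. The next estimate is the heart of the proof. Note that it allows $\beta=\delta$.

\begin{prop}\label{p-key}
For each $j$ there is a dense open set $U_j\subseteq W_j$ such that
\[
u_j\,w(f)\le(d+1)\,\Lambda(w)\qquad\text{for all }f\in U_j\text{ and all }w\in\cV^\circ .
\]
\end{prop}

\begin{proof}
Call a nonzero $f\in W_j$ \emph{bad} if the inequality fails for some $w\in\cV^\circ$. Suppose that the bad elements are Zariski dense in $W_j$.

The morphism from $Z^\circ$ to projective space defined by $W_j$ is constant on $\bT$-orbits. General orbits have dimension $\dim\bT$, so the closure of the image has dimension at most $d$. Hence a general $(d+1)$-tuple of elements of $W_j$ has no common zero on $Z^\circ$. By density, we may choose such a tuple $f_0,\dots,f_d$ consisting of bad elements. Then
\begin{equation}\label{e-min}
w(W_j)=\min_iw(f_i)\qquad\text{for all }w\in\cV .
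\end{equation}
Indeed, both sides vanish on $\cV^\circ$, and twisting by $\eta$ adds $\langle\alpha_j,\eta\rangle$ to both. So \eqref{e-min} follows from Lemma \ref{l-twist}.

For each $i$, choose $w_i\in\cV^\circ$ with $u_jw_i(f_i)>(d+1)\Lambda(w_i)\ge0$. After rescaling $w_i$, we have
\[
w_i(f_i)=1,\qquad\Lambda(w_i)<\frac{u_j}{d+1}.
\]
Apply Lemma \ref{l-sum} to $w_0,\dots,w_d$ with $0<\varepsilon<u_j-\sum_i\Lambda(w_i)$. We obtain $w\in\cV$ with
\[
\Lambda(w)\le\sum_i\Lambda(w_i)+\varepsilon<u_j
\]
and $w(f_i)\ge w_i(f_i)=1$ for every $i$. By \eqref{e-min}, $w(W_j)\ge1$. All terms on the right side of \eqref{e-gain} are nonnegative, so $\Lambda(w)\ge u_j$. This is a contradiction.
\end{proof}

\subsection{The optimal angle}

\begin{proof}[Proof of Theorem \ref{t-cone}]
Assume (2). By Lemma \ref{l-criterion}, $A(w)\ge A(w)-w(D)\ge\beta S(w)$ on $\cV$. Hence $\beta\le\delta$.

An invariant Cartier divisor on $Z$ is the divisor of a homogeneous rational function, because graded invertible $R$-modules are free. Thus there is $u_D\in M_\bR$ with $\wt_\eta(D)=\langle u_D,\eta\rangle$, and $u_D$ is rational if $D$ is. By \eqref{e-criterion}, the linear form $\chi-u_D-\beta b$ is nonnegative in a neighborhood of $\xi$. It vanishes at $\xi$, so it is zero. In particular, $\beta b\in M_\bQ$ if $D$ is a $\bQ$-divisor.

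Now assume (1). Fix a positive integer $m\ge d(d+1)$. For $1\le j\le\ell$ and $1\le i\le m$, choose general elements $f_{ji}\in U_j$, and set
\begin{equation}\label{e-D}
D=\frac1m\sum_{j=1}^{\ell}\sum_{i=1}^mu_j\dv(f_{ji}).
\end{equation}
The coefficients are rational if $\beta b$ is rational. We have $w_\eta(D)=w(D)+\langle u,\eta\rangle$, and in particular
\[
A_{Z,B+D}(\wt_\xi)=1-\langle u,\xi\rangle=\beta .
\]

Together, the systems $W_1,\dots,W_\ell$ map $Z^\circ$ to a product of projective spaces. The closure $Y$ of the image has dimension at most $d$. Each $f_{ji}$ is a general member of a base point free system on $Y$. Hence at most $d$ of the $f_{ji}$ vanish at any given point of $Z^\circ$.

For $w\in\cV^\circ$, it follows that at most $d$ of the numbers $w(f_{ji})$ are nonzero. Proposition \ref{p-key} then gives
\begin{equation}\label{e-final}
\Lambda(w)-w(D)\ge\Big(1-\frac{d(d+1)}{m}\Big)\Lambda(w)\ge0 .
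\end{equation}
The left side is invariant under twisting, by \eqref{e-twistL}. So it is nonnegative on all of $\cV$ by Lemma \ref{l-twist}. Lemma \ref{l-criterion} now yields (2).

Finally, suppose that $\beta<\delta$, and take $m>d(d+1)$. Let $w\in\cV$ satisfy $\Lambda(w)=w(D)$, and choose a twist $w_\eta\in\cV^\circ$. Then \eqref{e-final} forces $\Lambda(w_\eta)=0$. Since $\Lambda\ge(\delta-\beta)S$, the valuation $w_\eta$ is trivial, so $w=\wt_{-\eta}$. By Lemma \ref{l-criterion}, $(Z,B+D;\xi)$ is K-polystable.
\end{proof}

\section{Applications}

\subsection{Valuations that minimize a normalized volume}

\begin{thm}\label{t-inverse}
Let $x\in(X,\Delta)$ be a klt singularity, $v\in\Val_{X,x}$ and $\beta>0$. The following are equivalent.
\begin{enumerate}
\item There is an effective $\bR$-Cartier $\bR$-divisor $D$ such that $x\in(X,\Delta+D)$ is klt with minimizer $v$, and $A_{X,\Delta+D}(v)=\beta\cdot A_{X,\Delta}(v)$.
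\item The valuation $v$ is a Koll\'ar valuation over $x\in(X,\Delta)$, and $\beta\le\delta(v)$.
\end{enumerate}
In this case, $D$ can be chosen to be a $\bQ$-divisor if and only if $\beta\cdot b(v)$ is rational.
\end{thm}

\begin{proof}
Under either condition $A_{X,\Delta}(v)$ is finite, and we scale $v$ so that it equals one.

Assume (1). By Theorem \ref{t-SDC}, $v$ is quasi-monomial with finitely generated graded ring, and $(X_v,\Delta_v+D_v;\xi_v)$ is a K-semistable log Fano cone. By Lemma \ref{l-lift}, the effective divisor $D_v$ is $\bR$-Cartier and $\wt_{\xi_v}(D_v)=v(D)=1-\beta$. Hence $(X_v,\Delta_v)$ is klt, so $v$ is a Koll\'ar valuation. Theorem \ref{t-cone} gives $\beta\le\delta(v)$. It also gives the rationality of $\beta\cdot b(v)$ when $D$ is a $\bQ$-divisor.

Assume (2). By Theorem \ref{t-cone}, there are homogeneous functions $\bar f_j$ on $X_v$ and numbers $c_j>0$ such that
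\[
\Big(X_v,\ \Delta_v+\sum_jc_j\dv(\bar f_j);\ \xi_v\Big)
\]
is a K-semistable log Fano cone and $\sum_jc_j\wt_{\xi_v}(\bar f_j)=1-\beta$. The $c_j$ can be taken rational if $\beta\cdot b(v)$ is rational. Choose $f_j\in\cO_{X,x}$ with $\ini_vf_j=\bar f_j$, and put $D=\sum_jc_j\dv(f_j)$. Then $v(D)=1-\beta$. By Lemma \ref{l-lift}, the singularity $x\in(X,\Delta+D)$ is klt and degenerates to the cone above. By Theorem \ref{t-SDC}, $v$ is its minimizer.
\end{proof}

\subsection{Log Fano pairs}

For a log Fano pair $(V,\Delta)$, we write $S_{V,\Delta}$ for the expected vanishing order with respect to $-(K_V+\Delta)$, and $\delta(V,\Delta)=\inf A_{V,\Delta}/S_{V,\Delta}$.

\begin{thm}\label{t-equivariant}
Let $G\subseteq\mathrm{Aut}(V,\Delta)$ be a torus, and let $\beta\in(0,1)\cap\bQ$ satisfy $\beta\le\delta(V,\Delta)$. There is an effective $H\sim_\bQ-(K_V+\Delta)$, which is a positive rational combination of divisors of pluri-anticanonical $G$-eigensections, such that $(V,\Delta+(1-\beta)H)$ is a K-semistable log Fano pair. It can be chosen K-polystable if $\beta<\delta(V,\Delta)$.
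\end{thm}

\begin{proof}
Choose $r$ with $L=-r(K_V+\Delta)$ Cartier, and let $(Z,B)$ be the affine cone over $(V,\Delta)$ with respect to $L$. Let $\bT=\bG_m\times G$, and let $\xi$ have weight $mr$ on $H^0(V,mL)$.

Every $w\in\cV$ is given on $H^0(V,mL)$ by $w(f)=w_V(f)+smr$, where $w_V$ is a $G$-invariant quasi-monomial valuation on $V$ and $s\ge0$. Moreover,
\[
A(w)=A_{V,\Delta}(w_V)+s,\qquad S(w)=S_{V,\Delta}(w_V)+s .
\]
Thus $\delta(Z,B;\xi)\ge\min\{1,\delta(V,\Delta)\}$. The barycenter $b$ is rational, since the dimension and the total weight of $H^0(V,mL)$ are polynomials with rational coefficients for $m\gg0$.

Theorem \ref{t-cone} therefore provides a $\bQ$-divisor $D$ as in \eqref{e-D}. Since $\wt_\xi(D)=1-\beta$, it is the cone over $(1-\beta)H$ for some $H$ of the required form. Taking $s=0$ in \eqref{e-criterion}, we get
\[
A_{V,\Delta+(1-\beta)H}(w_V)\ge\beta S_{V,\Delta}(w_V)=S_{V,\Delta+(1-\beta)H}(w_V)
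\]
for every $G$-invariant divisorial valuation $w_V$. In particular, the pair is klt. If $\beta<\delta(V,\Delta)$, the last paragraph of the proof of Theorem \ref{t-cone} lets us arrange that equality holds only for valuations induced by one-parameter subgroups of $G$. The conclusion follows because K-semistability and K-polystability can be tested $G$-equivariantly \cite{LWX21,Zhu21}.
\end{proof}

\begin{thm}\label{t-special}
For a non-trivial valuation $v$ on a log Fano pair $(V,\Delta)$, the following are equivalent.
\begin{enumerate}
\item The valuation $v$ is special.
\item There are $c\in(0,1)\cap\bQ$ and an effective $H\sim_\bQ-(K_V+\Delta)$ such that $(V,\Delta+cH)$ is log Fano, $\delta(V,\Delta+cH)=1$, and $v$ computes this threshold.
\end{enumerate}
When they hold, $c$ and $H$ can be chosen so that $(V_v,\Delta_v+cH_v)$ is K-polystable.
\end{thm}

\begin{proof}
By \cite[Corollary 3.4 and Theorem 4.2]{LXZ22}, a valuation computing a stability threshold at most one is special. So (2) implies that $v$ is special for $(V,\Delta+cH)$. The anticanonical rings of the two pairs share a Veronese subring, and $H_v$ is effective and $\bQ$-Cartier. This gives (1).

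Assume (1). The value grading defines a torus action on $(V_v,\Delta_v)$. Apply Theorem \ref{t-equivariant} to this action, with a positive rational $\beta<\min\{1,\delta(V_v,\Delta_v)\}$, and put $c=1-\beta$. Each eigensection is the initial form of a section on $V$. Lifting them gives an effective $H\sim_\bQ-(K_V+\Delta)$ such that $(V_v,\Delta_v+cH_v)$ is K-polystable.

Place $v$ in the interior of a cone of monomial valuations whose dimension is the rational rank of $v$. By \cite[Lemma 4.4]{LXZ22}, every rational point $v'$ of this cone near $v$ has the same graded ring as $v$, with the same initial forms of finitely many given sections. Comparing Hilbert functions shows that the boundary components also keep their initial ideals. Hence $v'$ induces a test configuration of $(V,\Delta+cH)$ with central fiber $(V_v,\Delta_v+cH_v)$.

It follows that $(V,\Delta+cH)$ is klt, and K-semistable by openness \cite{BLX22}. The Futaki invariant of the test configuration vanishes, since its central fiber is K-semistable. By \cite{Fuj19}, this means that $A_{V,\Delta+cH}(v')=S_{V,\Delta+cH}(v')$. Both sides are continuous on the cone \cite[Proposition 2.4]{BLX22}, so the equality holds for $v$ as well. This proves (2) and the last assertion.
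\end{proof}

\section{Examples}

\begin{expl}\label{e-monomial}
Let $v$ be the monomial valuation on $\bA^n$, $n\ge2$, with $\bQ$-linearly independent weights $\xi_i>0$ such that $\sum_i\xi_i=1$. Then
\[
\chi=(1,\dots,1),\qquad b(v)=\Big(\frac1{n\xi_1},\dots,\frac1{n\xi_n}\Big),\qquad\delta(v)=n\min_i\xi_i .
\]
For $\beta\le\delta(v)$, our construction gives $D=\sum_i\big(1-\frac{\beta}{n\xi_i}\big)\dv(x_i)$. No positive multiple of $b(v)$ is rational. So $v$ is not the minimizer for any klt $\bQ$-boundary on $\bA^n$, toric or not.
\end{expl}

\begin{expl}
The bound $m\ge d(d+1)$ in \eqref{e-D} is sharp for $d=1$. Let $\bT=\bG_m^2$ act on $\bA^3$ with weight $(1,0)$ on $x,y$ and weight $(0,1)$ on $z$. Take $\xi=(p,q)$ with $p>q>0$ and $2p+q=1$. Then
\[
\chi=(2,1),\qquad b=\Big(\frac2{3p},\frac1{3q}\Big),\qquad\delta=3q .
\]
At $\beta=\delta$ we have $u=(2-2q/p,\,0)$, and we may take $W_1=\langle x,y\rangle$. With $m=2$, the boundary consists of two planes through the $z$-axis, each with coefficient $1-q/p$, and $\wt_\xi$ is its minimizer. With $m=1$, it is a single plane with coefficient $2-2q/p$. That pair is either not klt, or its minimizer takes different values on two linear forms in $x,y$.
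\end{expl}

\begin{expl}
Let $C\subseteq\bP^2$ be an irreducible nodal cubic. For $t>0$, let $v_t$ be the monomial valuation with weights $(1,t)$ on the two branches at the node. Every $v_t$ is an lc place of $(\bP^2,C)$. By \cite[Theorem 6.1]{LXZ22}, it is special exactly when
\[
\frac{7-3\sqrt5}{2}<t<\frac{7+3\sqrt5}{2}.
\]
By Theorem \ref{t-special}, these are exactly the values of $t$, rational or not, for which $v_t$ computes $\delta(\bP^2,D)=1$ for some log Fano pair $(\bP^2,D)$ with $D$ a $\bQ$-divisor.
\end{expl}

\end{document}
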